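# A Near-Optimal Density Bound for Pinwheel Covering and Packing with Clustered Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** In pinwheel covering (discretized point patrolling), each day is assigned to one of $n$ jobs, and job $i$ may be used at most once in any $a_i$ consecutive days. In pinwheel packing it must be used at least once. The optimal general density bounds are known, but their rate of convergence to 1 as the minimum period $m$ grows is not. We determine this rate, up to a triply logarithmic factor, when the periods lie in an interval $[m,m+W]$ with $W\le\sqrt m$. Density $1+O(\log W)/m$ suffices for covering, and density $1-O(\log W)/m$ suffices for packing. Neither statement survives if $\log W$ is replaced by a small multiple of $\log W/(\log\log\log W)^2$. The schedules are explicit and involve no computer search. For packing, our bound improves Fetik's $O(\log^3 m)$ in this range and nearly matches his lower bound. For covering, we obtain the lower bound by transforming covering schedules into packing schedules. The case of unrestricted periods remains open.

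## 1 Introduction.

An instance is a list $A=(a_1,\dots,a_n)$ of periods, and its density is $D(A)=\sum_i 1/a_i$. A schedule assigns one job to each day. The distance between two consecutive visits to a job is called a *gap* of that job. A schedule is valid for *covering* if every gap of job $i$ is at least $a_i$. It is valid for *packing* if every job recurs forever and every gap of job $i$ is at most $a_i$. We construct schedules indexed by $\mathbb Z$, and these restrict to valid schedules on $\mathbb N$.

Covering requires $D(A)\ge1$ and packing requires $D(A)\le1$. For integer periods, density at least $\sum_{i\ge0}1/(2^i+1)$ suffices for covering [6, 11], and density at most $5/6$ suffices for packing [5]. Both constants are optimal, but the extremal instances contain the period 2. Mishra [11] ends by pointing out that the right bound in terms of the minimum period is unknown, even asymptotically.

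To state our results, consider the unschedulable instances with integer periods in $[m,m+W]$. Let

$$\gamma_{\rm cov}(m,W)=\sup\, m\,(D(A)-1),\qquad \gamma_{\rm pack}(m,W)=\sup\, m\,(1-D(A)),$$

where each supremum is over the unschedulable instances of the respective problem. Roughly, these quantities count how many jobs' worth of density must be given up to guarantee a schedule. Logarithms are to base 2.

### 1.1 Related Work.

Packing was introduced by Holte et al. [4], and covering by Kawamura and Soejima [8]. For minimum period $m$, bounds within $O(1/\sqrt m)$ of density 1 appear in [3, 7], and small values of $m$ are studied in [12]. On the algorithmic side, Kleinberg and Mishra [10] proved NP-hardness of packing and gave an approximation scheme. Fotakis et al. [2] proved that packing is PSPACE-complete.

The closest work is that of Fetik [1], which concerns packing. He proved that density $1-O(\log^3m)/m$ suffices for every instance with minimum period $m$. He also showed that a loss of $O(1/m)$ does not suffice, even when all periods are very close together. We use the following consequence of his Theorem 3. Write $g(V)=\log V/(\log\log\log V)^2$.

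**Fact 1** ([1, Theorem 3]). *There is $c_0>0$ with the following property. For every sufficiently large integer $V$ and every integer $m_0\ge V$, there are an integer $u\ge c_0\,g(V)$ and a packing instance with integer periods in $[m_0,m_0+V]$ and density at most 1 that remains unschedulable when $u$ is added to every period.*

With $V=\lfloor\sqrt m\rfloor$, this already has the order of the best known lower bound for unrestricted periods. The range we study is therefore one in which the strongest known obstructions occur.

Three ingredients below are standard. Rounding nearby periods to a common value and serving them in rotation is used in [3]. Pairing neighbors in sorted order, with a telescoping loss, is the idea of Kawamura's fold operation [5]. Placing evenly spaced visits on a line and reading them in order appears in [9]. Our new step is to fold *modulo one*, which keeps the loss of every round of folding constant.

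### 1.2 Contributions.

1. We prove that $\gamma_{\rm cov}(m,W)$ and $\gamma_{\rm pack}(m,W)$ are both $O(\log W+W^2/m)$ (Theorem 3.1). The schedule can be prepared with $O(n\log n)$ arithmetic operations and then generated with $O(\log W)$ operations per day.

2. We transfer Fact 1 to covering (Theorem 4.2). Together with the first result, this gives, for all sufficiently large $W\le\sqrt m$,
$$c\,\frac{\log W}{(\log\log\log W)^2}\ \le\ \gamma_{\rm cov}(m,W),\ \gamma_{\rm pack}(m,W)\ \le\ C\log W .$$
In particular, no bound of the form $1+O(1/m)$ holds for point patrolling with minimum period $m$.

3. We extend the upper bound to periods lying in several intervals, and apply it to bamboo garden trimming (Section 5).

These results fall short of the full question raised in [11]. Our upper bound is logarithmic only while $W=O(\sqrt{m\log m})$, and it does not improve Fetik's bound for arbitrary periods.

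## 2 Technical Overview.

We treat both problems together. Put $\sigma=+1$ for covering and $\sigma=-1$ for packing, so that a gap $d$ of job $i$ is valid exactly when $\sigma(d-a_i)\ge0$.

### 2.1 Folding Modulo One.

Suppose $q$ jobs with a common period $p$ are served in rotation at evenly spaced real times. The number of their visits up to time $t$ is a linear function minus a sawtooth, where the sawtooth is

$$\psi(z)=z-\lfloor z\rfloor-\tfrac12 .$$

When several such classes are read in order of time, their sawteeth add up, and the sum disturbs the gaps. Two classes with the same spacing can be interleaved so that only one sawtooth remains, by Hermite's identity

$$\psi(z)+\psi(z+\tfrac12)=\psi(2z).\tag{1}$$

However, making two spacings equal costs density, and the cost doubles with each round of pairing.

We avoid the doubling by changing how a class attains its period. Cut time into *laps* of a common length $\Lambda$, close to all the periods. The multiples of $\Lambda$ are called *seams*. A class gets a spacing $s$ that is a power of two, and its clock is advanced by an amount $\delta$ at every seam:

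$$\Phi(t)=\frac ts+\delta\Big\lfloor\frac t\Lambda\Big\rfloor+x .$$

The class is visited each time its clock reaches or passes a new integer. If $q$ consecutive steps cross exactly one seam, they take time $s(q-\delta)$, so $\delta$ tunes the period.

The sawtooth $\psi(\Phi(t))$ depends only on $\delta$ modulo one. In every round, the numbers that must be matched therefore lie in a unit interval, and pairing neighbors changes them by at most 1 in total.

Algorithm 1 carries this out. A *node* at level $h$ is a set $T$ of classes together with a number $\delta_T$. To *shift* it by $(\eta,\xi)$ means to add $2^{h-h_c}\eta$ to $\delta_c$ and $2^{h-h_c}\xi$ to $x_c$ for each $c\in T$, and to add $\eta$ to $\delta_T$.

**Algorithm 1: Fold Modulo One.**

*Input:* a sign $\sigma$, and classes $c$ with levels $h_c\in\{0,\dots,H-1\}$ and advances $\delta_c$.

1. Make each class $c$ a node at level $h_c$, with number $\delta_c$ and phase $x_c=0$.
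2. For $h=H-1,\dots,0$:
   - Sort the nodes at level $h$ by the fractional part of $\delta_T$, and pair the first with the second, the third with the fourth, and so on. A node left over is a *root*.
   - In each pair, let $\eta$ be the difference of the fractional parts. If $\sigma=+1$, shift the node with the larger fractional part by $(-\eta,0)$. If $\sigma=-1$, shift the other node by $(\eta,0)$.
   - For each pair $T,T'$, shift $T'$ by $(0,\frac12)$, and make $T\cup T'$ a node at level $h-1$ with number $2\delta_T$.

### 2.2 Building the Schedule.

Not every gap crosses exactly one seam. We protect the exceptional gaps by reserving a few jobs, called *fillers*, and serving them in two blocks at every seam. An exceptional covering gap then contains an additional block, and an exceptional packing gap omits one.

**Algorithm 2: Schedule.**

*Input:* a sign $\sigma$ and periods $a_1,\dots,a_n\in[m,m+W]$. Set $F=2W$ and $H=\lceil\log(W/8)\rceil$.

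1. The fillers are the $2F$ jobs with the smallest periods if $\sigma=+1$, and with the largest periods if $\sigma=-1$. Let $\Lambda$ be the largest, respectively smallest, filler period. Write every other period as $a_i=\Lambda+\sigma u_i$, with *offset* $u_i\in[0,W]$.
2. The non-fillers with $u_i\le8$, if there are any, form a *plain* class with offset 8.
3. For $h=0,\dots,H-1$, put $s=2^h$ and list the jobs with $8s<u_i\le16s$ by decreasing offset. While the list is nonempty, let $u$ be its first offset and let $q$ be the integer with $\delta:=q-(\Lambda+\sigma u)/s\in[2,3)$.
   - If at least $q$ jobs remain, remove the first $q$. They form a *dyadic* class with level $h$, spacing $s$, offset $u$ and advance $\delta$.
   - Otherwise remove all remaining jobs. They form a plain class with offset $u$.
4. Run Algorithm 1 on the dyadic classes. If it changes $\delta_c$ to $\delta_c-\sigma\varepsilon_c$, increase the offset $u_c$ by $\varepsilon_cs_c$.
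5. Give a plain class with $q_c$ jobs the spacing $s_c=(\Lambda+\sigma u_c)/q_c$, and put $\delta_c=x_c=0$.
6. Let $\Phi_c(t)=t/s_c+\delta_c\lfloor t/\Lambda\rfloor+x_c$. For $k\in\mathbb Z$, the $k$th visit of class $c$ has time $\min\{t:\Phi_c(t)\ge k\}$. The $q_c$ jobs of the class take its visits in rotation.
7. List all visits in order of time, one per day. At each seam, list the first $F$ fillers, then the class visits with that time, then the other $F$ fillers. The fillers keep a fixed order, and other ties are broken arbitrarily.

After step 5, every class $c$ has $q_c$ jobs and a *class period*

$$p_c:=\Lambda+\sigma u_c=s_c(q_c-\delta_c).\tag{2}$$

### 2.3 From Covering to Packing.

Cut a covering schedule into laps slightly shorter than its periods. From one lap to the next, every job moves to the right by at least its offset. If each lap is written backwards, every job moves to the left instead, which is what packing requires. Section 4 repairs the jobs that cross the end of a lap, again using fillers.

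## 3 A Logarithmic Density Bound.

**Theorem 3.1.** *Let $m\ge1$ be real, let $W\ge8$ be an integer, and put $\Gamma=10^4(\log W+W^2/m)$. Let $A$ have real periods in $[m,m+W]$. If $D(A)\ge1+\Gamma/m$, then $A$ has a covering schedule. If $D(A)\le1-\Gamma/m$, then $A$ has a packing schedule.*

We first dispose of the easy cases. A rotation through all jobs is valid for covering if $n\ge m+W$, and for packing if $n\le m$. If $W>m/100$, then $\Gamma\ge\max(m,W)$. In that case the packing hypothesis is impossible, and the covering hypothesis gives $n\ge m+\Gamma\ge m+W$. Also, the covering hypothesis always gives $n\ge m$, and the packing hypothesis gives $n\le m+W$. We may therefore assume

$$W\le m/100,\qquad m\le n\le m+W,\qquad \sigma(D(A)-1)\ge \frac{40(\log W+W^2/m)}{m}.\tag{3}$$

We show that Algorithm 2 succeeds under (3). Note that $H\le\log W-2$, and that every dyadic spacing is less than $W/8$.

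**Lemma 3.2.** *Suppose $\sum_c2^{-h_c}<2$. Algorithm 1 changes each $\delta_c$ to $\delta_c-\sigma\varepsilon_c$, where $0\le\varepsilon_c<2$ and $\sum_c\varepsilon_c\le H$. With the final advances and phases,*

$$\Big|\sum_c\psi\big(t/2^{h_c}+\delta_cy+x_c\big)\Big|\le H/2\qquad\text{for all }t\in\mathbb R,\ y\in\mathbb Z .$$

*Proof.* We claim that a node $T$ at level $h$, when created, satisfies $\sum_{c\in T}2^{h-h_c}=1$ and

$$\sum_{c\in T}\psi\big(2^{h-h_c}z+\delta_cy+x_c\big)=\psi(z+\delta_Ty)\qquad(z\in\mathbb R,\ y\in\mathbb Z).\tag{4}$$

This is clear for a single class. A shift by $(\eta,\xi)$ has the same effect on the left side as replacing $z$ by $z+\eta y+\xi$. Hence a shift by $(\eta,0)$ preserves (4), with the updated $\delta_T$.

After these shifts, paired nodes have $\delta_T\equiv\delta_{T'}\pmod 1$. Since $y$ is an integer, the final shift and (1) show that their left sides add up to

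$$\psi(z+\delta_Ty)+\psi(z+\delta_Ty+\tfrac12)=\psi(2z+2\delta_Ty).$$

This is (4) at level $h-1$, in the variable $2z$. The weights $2^{h-1-h_c}$ over $T\cup T'$ again sum to 1, which proves the claim.

At a given level, the values $\eta$ are the lengths of non-overlapping subintervals of $[0,1)$, so they sum to at most 1. A shift by $(\pm\eta,0)$ changes the advances in its node by $\eta$ in total, always in the direction $-\sigma$. Thus $\sum_c\varepsilon_c\le H$, and $\varepsilon_c\le\sum_{h=0}^{h_c}2^{h-h_c}<2$.

A node at level $-1$ would have $\sum_{c\in T}2^{-h_c}=2$, contrary to the hypothesis. So the roots partition the classes, and there is at most one root at each of the $H$ levels. Apply (4) to each root with $z=t/2^h$, and use $|\psi|\le\frac12$. ∎

The hypothesis holds in step 4. At that point $1/s_c\le q_c/p_c$ and $p_c\ge m-W$, so $\sum_c 1/s_c\le n/(m-W)<2$.

From now on, sums run over all classes, plain and dyadic, with their final parameters. Define

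$$\kappa=\sum_c\frac1{s_c},\qquad B=2F+\sum_c\delta_c,\qquad \ell=\kappa\Lambda+B,\qquad E=H+1 .$$

The number $\ell$ is the average number of days in a lap.

**Lemma 3.3.** *The following hold.*

1. *Every class satisfies $0\le\delta_c\le5$ and $\delta_cs_c<u_c\le2W$. Every job $i$ of class $c$ satisfies $\sigma(p_c-a_i)\ge0$.*
2. *$|\kappa-1|\le8W/m$.*
3. *$\sigma(\ell-\Lambda)\ge2E+16W^2/m$.*

*Proof.* (1) A dyadic advance starts in $[2,3)$ and changes by less than 2. A dyadic offset exceeds $8s_c$ and is at most $W+2s_c\le2W$. Plain classes have advance 0 and offset in $[8,W]$. Finally, the offset of a class is at least the offset of each of its jobs.

(2) By part (1), $m-2W\le p_c\le m+3W$. A dyadic class has at least $8(m-W)/W$ jobs, so there are fewer than $W/7$ such classes, and $\sum_c\delta_c\le W$. Now $\kappa=\sum_c(q_c-\delta_c)/p_c$ and $\sum_cq_c=n-4W$. Therefore

$$1-\frac{8W}m\le\frac{m-5W}{m+3W}\le\kappa\le\frac{m+W}{m-2W}\le1+\frac{4W}m .$$

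(3) Let $D'=2F/\Lambda+\sum_cq_c/p_c$. This is the density after each filler period is replaced by $\Lambda$ and each other period by its class period. We bound the total absolute change in the periods.

- Step 1 contributes at most $4W^2$, and step 2 at most $8n\le9m$.
- In step 3, each class formed at spacing $s$ has at most $2m/s$ jobs. The offsets of its jobs lie between its own offset and that of the next class, or $8s$ if it is the last. The changes telescope to at most $(2m/s)\cdot8s=16m$ per level.
- Step 4 contributes $\sum_cq_cs_c\varepsilon_c\le2mH$.

The total is at most $4W^2+18mH+9m$. Since $|1/a-1/p|\le2|a-p|/m^2$ for $a\ge m$ and $p\ge m/2$, we obtain

$$|D'-D(A)|\le\frac{36H+18+8W^2/m}{m}.$$

Together with (3) and $\log W\ge H+2$, this gives $\sigma(D'-1)\ge(2E+16W^2/m)/m$.

By (2), $\Lambda/s_c+\delta_c=\Lambda q_c/p_c+\sigma\delta_cu_c/p_c$. Summing over the classes gives

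$$\ell=\Lambda D'+\sigma\sum_c\frac{\delta_cu_c}{p_c}.$$

Hence $\sigma(\ell-\Lambda)\ge\Lambda\,\sigma(D'-1)$, and $\Lambda\ge m$ finishes the proof. ∎

To number the days, let

$$N(t)=\sum_c\lfloor\Phi_c(t)\rfloor+2F\Big\lfloor\frac t\Lambda\Big\rfloor ,$$

and let $N(t^-)$ be its left limit. The visits with time $t$ occupy the days $N(t^-)+1,\dots,N(t)$.

**Lemma 3.4.** *There is a constant $N_0$ such that, for all real $t$,*

$$\big|N(t)-\kappa t-B\lfloor t/\Lambda\rfloor-N_0\big|\le E .$$

*In particular, $N((y+1)\Lambda)-N(y\Lambda)$ and $N((y+1)\Lambda^-)-N(y\Lambda^-)$ are within $2E$ of $\ell$ for every integer $y$.*

*Proof.* Substitute $\lfloor\Phi_c\rfloor=\Phi_c-\frac12-\psi(\Phi_c)$. By Lemma 3.2 with $y=\lfloor t/\Lambda\rfloor$, the dyadic sawteeth sum to at most $H/2$ in absolute value. There are at most $H+1$ plain classes, and each contributes at most $\frac12$. The statement about left limits follows by taking limits in the first bound. ∎

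**Lemma 3.5.** *Every gap $d$ of a job in class $c$ satisfies*

$$|d-\ell-\sigma\kappa u_c|\le2E\qquad\text{or}\qquad\sigma(d-\ell)\ge F-2E .$$

*Proof.* We drop the subscript $c$. The gap runs from the $k$th visit of the class, at time $t$, to the $(k+q)$th visit, at time $t'$. Let $y=\lfloor t/\Lambda\rfloor$. The clock $\Phi$ is strictly increasing. We have $\Phi(t)=k$ if $t$ is not a seam, and $k\le\Phi(t)\le k+\delta$ if it is.

**Case 1:** $t$ is not a seam, and $(y+1)\Lambda<t+p<(y+2)\Lambda$.

By (2), $\Phi(t+p)=k+p/s+\delta=k+q$, so $t'=t+p$. Neither time is a seam. By Lemma 3.4, $d$ is within $2E$ of $\kappa p+B=\ell+\sigma\kappa u$.

**Case 2:** $t$ is not a seam, and Case 1 fails.

If $\sigma=+1$, then $p>\Lambda$, so $t+p\ge(y+2)\Lambda$. At all times before $(y+2)\Lambda$, the clock is below $k+p/s+\delta=k+q$. Hence $t'\ge(y+2)\Lambda$, and the later visit follows the first filler block of that seam. The earlier visit precedes the seam $(y+1)\Lambda$. Therefore

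$$d\ge N((y+2)\Lambda^-)+F-N((y+1)\Lambda^-)\ge\ell+F-2E .$$

If $\sigma=-1$, then $p<\Lambda$, so $t+p\le(y+1)\Lambda$. This gives $\Phi((y+1)\Lambda)\ge k+q$, so the later visit precedes the second filler block of that seam. Therefore

$$d\le N((y+1)\Lambda)-F-N(y\Lambda)\le\ell-F+2E .$$

**Case 3:** $t=y\Lambda$.

The earlier visit lies between the two filler blocks of this seam. Recall that $\delta<u/s$ by Lemma 3.3.

If $\sigma=+1$, then

$$\Phi((y+1)\Lambda)\le k+2\delta+\Lambda/s=k+q+\delta-u/s<k+q .$$

Thus $t'>(y+1)\Lambda$, and $d\ge N((y+1)\Lambda)-(N(y\Lambda)-F)\ge\ell+F-2E$.

If $\sigma=-1$, then the left limit of $\Phi$ at $(y+1)\Lambda$ is at least

$$k+\Lambda/s=k+q-\delta+u/s>k+q .$$

Thus $t'<(y+1)\Lambda$, and $d\le N((y+1)\Lambda^-)-(N(y\Lambda^-)+F)\le\ell-F+2E$. ∎

*Proof of Theorem 3.1.* A filler has a fixed position relative to $N(y\Lambda^-)$ or to $N(y\Lambda)$. By Lemma 3.4, each of its gaps $d$ is within $2E$ of $\ell$. Lemma 3.3 gives $\sigma(d-\Lambda)\ge0$, so the gap is valid by the choice of $\Lambda$.

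For a job in class $c$, it suffices by Lemma 3.3 to prove $\sigma(d-p_c)\ge0$. In the first alternative of Lemma 3.5,

$$\sigma(d-p_c)\ge\sigma(\ell-\Lambda)+(\kappa-1)u_c-2E\ge0,$$

because $|\kappa-1|\,u_c\le16W^2/m$. In the second alternative,

$$\sigma(d-p_c)=\sigma(d-\ell)+\sigma(\ell-\Lambda)-u_c\ge F-u_c\ge0 .\qquad∎$$

Steps 1–5 of Algorithm 2 consist of sorting and at most $H$ shifts of each kind per class, so they take $O(n\log n)$ arithmetic operations. There are $O(W)$ classes. A priority queue holding the next visit of each class therefore produces each day in $O(\log W)$ operations.

## 4 A Nearly Matching Lower Bound.

**Lemma 4.1 (Reflection).** *Let $\mu,V\ge1$ and $K\ge0$ be integers, and put $n=\mu+K$ and $M=\mu+2K+3V$. Let $d_1,\dots,d_n\in\{0,\dots,V\}$, where every value that occurs does so at least $2K$ times. Suppose the covering instance $(\mu+d_i)_{i\le n}$ is schedulable. Then so is the packing instance consisting of $(M-d_i)_{i\le n}$ and $3V$ further jobs of period $M$.*

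*Proof.* Take a covering schedule. If $q$ jobs share a period $a$, then any $a$ consecutive days contain at most $q$ of their visits. We may therefore reassign these visits in rotation without losing validity. Do this for every period.

Cut the schedule into consecutive words $w_0,w_1,\dots$ of length $\mu$. No job appears twice in one word, so exactly $K$ jobs are absent from $w_y$. Let $U_y$ be a list of them.

A group of $q$ jobs with equal periods has at least $q-K$ visits in each word. It thus has at least $2q-2K\ge q$ visits in two consecutive words. By the rotation, no job is absent from two consecutive words.

Split the $3V$ new jobs into fixed lists $X_1,X_2,X_3$ of length $V$. Let $\overleftarrow{w}_y$ be $w_y$ written backwards. For $y\ge1$, the $y$th lap of the packing schedule is

$$X_1\ \ U_{y-1}\ \ X_2\ \ U_y\ \ X_3\ \ \overleftarrow{w}_y .$$

Its length is $M$, so each new job has all gaps equal to $M$.

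Suppose job $i$ occurs in $w_y$ and $w_{y+1}$, at positions $x$ and $x'$. Validity for covering gives $x'-x\ge d_i$. The corresponding gap in the new schedule is $M-(x'-x)\le M-d_i$.

Suppose instead that job $i$ is absent from $w_y$. Number the positions of a lap from 0 to $M-1$. The job has the following four consecutive visits.

| Lap | Block | Position |
|---|---|---|
| $y-1$ | $\overleftarrow w_{y-1}$ | $[3V+2K,\ M)$ |
| $y$ | $U_y$ | $[2V+K,\ 2V+2K)$ |
| $y+1$ | $U_y$ | $[V,\ V+K)$ |
| $y+1$ | $\overleftarrow w_{y+1}$ | $[3V+2K,\ M)$ |

Each of the three gaps is less than $M-V\le M-d_i$. Discarding the first few laps gives a valid packing schedule. ∎

**Theorem 4.2.** *There is $c>0$ such that, for all sufficiently large integers $W$ and all integers $m\ge W$, both $\gamma_{\rm cov}(m,W)$ and $\gamma_{\rm pack}(m,W)$ are at least $c\,g(W)$.*

*Proof.* Put $V=\lfloor\sqrt W/8\rfloor$ and $m_0=m+5V$, so that $64V^2\le m$. Apply Fact 1, and let $P$ be the unschedulable packing instance obtained after adding $u$ to every period. Then $u\ge c_0g(V)=\Omega(g(W))$.

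Let $n_0$ be the number of jobs of $P$. The original density is at most 1, so $n_0\le m_0+V$. A rotation does not schedule $P$, so $n_0>m_0+u$. Hence $u<V$, and the periods of $P$ lie in $[m_0,m+7V]$. Adding $u$ multiplies each reciprocal by at most $1-u/(2m)$, so

$$D(P)\le1-\frac u{2m}.\tag{5}$$

This proves the packing bound.

For covering, set aside the $3V$ jobs of $P$ with the largest periods, and let $M$ be the smallest of their periods. The other $n=n_0-3V$ periods have the form $M-d_i$ with $0\le d_i\le V$. Put $S=\sum_id_i$ and $K=M-n_0$. Since $M\le m_0+V+u$, we have $K<V$. Moreover,

$$M\,D(P)\ge\sum_{i\le n}\Big(1+\frac{d_i}M\Big)+3V\Big(1-\frac VM\Big)\ge n_0+\frac SM-1 .$$

Comparing this with (5) gives

$$K\ge\frac SM+\frac u2-1,\tag{6}$$

which is nonnegative for large $W$. Put $\mu=M-2K-3V$. Then $n=\mu+K$ and $m\le\mu\le m+7V$.

Sort the $d_i$, cut them into consecutive groups of sizes between $2V$ and $4V$, and raise each to the maximum $d_i'$ of its group. By telescoping, $S':=\sum_id_i'\le S+4V^2$.

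The covering instance $A=(\mu+d_i')_{i\le n}$ has its periods in $[m,m+8V]\subseteq[m,m+W]$. If it were schedulable, Lemma 4.1 would give a packing schedule for periods no larger than those of $P$. So $A$ is unschedulable.

It remains to bound its density. Since $S\le nV\le MV$ and $M-\mu\le5V$,

$$\frac{S'}\mu\le\frac SM+\frac{S(M-\mu)}{\mu M}+\frac{4V^2}\mu\le\frac SM+\frac{9V^2}m\le\frac SM+1 .$$

By (6),

$$\mu\,D(A)\ge\sum_{i\le n}\Big(1-\frac{d_i'}\mu\Big)=\mu+K-\frac{S'}\mu\ge\mu+\frac u2-2 .$$

As $\mu\le2m$, we conclude that $m(D(A)-1)\ge(u-4)/4$. ∎

Taking $W=m$ shows that any density bound for covering instances with all periods at least $m$ must be at least $1+c\,g(m)/m$.

## 5 Several Intervals and Bamboo Garden Trimming.

Because Theorem 3.1 allows real periods, it can be applied separately to the parts of an instance.

**Corollary 5.1.** *Let $8\le W\le\sqrt m$ be an integer. Suppose all periods are at least $m$ and lie in a union of $r$ intervals of length $W$. For an absolute constant $C$, density at least $1+Cr\log W/m$ suffices for covering, and density at most $1-Cr\log W/m$ suffices for packing.*

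Corollary 5.1 is proved in Appendix A.1.

In bamboo garden trimming [3], plant $i$ grows by $b_i$ per day, one plant is cut to the ground each day, and the aim is to minimize the greatest height. Let $G=\sum_ib_i$, which is a lower bound on the optimum, and let $x=\max_ib_i/G$. Fetik [1] achieves height $(1+O(x\log^3(2/x)))\,G$ for all gardens. For nearly uniform gardens we remove two of the logarithms.

**Corollary 5.2.** *If $x$ is sufficiently small and $\min_ib_i\ge(1-\sqrt x)\max_ib_i$, then there is a schedule of height at most $(1+O(x\log(1/x)))\,G$.*

Corollary 5.2 is proved in Appendix A.2.

## 6 Conclusion.

For periods in $[m,m+W]$ with $W\le\sqrt m$, the optimal density bounds for covering and packing are $1\pm(\log W)^{1+o(1)}/m$. Each of the $\log W$ rounds of folding costs a constant number of jobs, and Theorem 4.2 shows that this is nearly unavoidable.

The restriction on $W$ comes from the seams. Our classes share one lap length, and the $\Theta(W)$ fillers protecting the seams account for a loss of order $W^2/m$ in the analysis. We do not know how to remove this term, but we expect that the logarithmic rate does not depend on it.

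**Conjecture 1.** *There is a constant $C$ such that every instance with integer periods at least $m\ge2$ has a covering schedule if its density is at least $1+C\log m/m$, and a packing schedule if its density is at most $1-C\log m/m$.*

## A Omitted Proofs in Section 5.

### A.1 Proof of Corollary 5.1.

Partition the jobs into at most $r$ groups, where group $j$ has density $\rho_j$ and periods in $[m_j,m_j+W]$ with $m_j\ge m$. For covering we may assume $\rho_j\le3$, since otherwise a rotation through group $j$ is valid.

Let $K=C_1\log W$ for a large constant $C_1$, and choose $C$ so that $\sigma(D(A)-1)\ge r(K+2)/m$. Put $\lambda_j=\rho_j-\sigma K/m$. In the covering case, discard the groups with $\lambda_j<1/m$. In both cases the remaining groups satisfy $1/m\le\lambda_j\le3$ and

$$\sigma\Big(\sum_j\lambda_j-1\Big)\ge r/m .$$

Multiply the periods of group $j$ by $\lambda_j$. They now lie in $[m',m'+W']$, where $m'=\lambda_jm_j\ge1$ and $W'=\lceil\lambda_jW\rceil+8$. We have $\log W'=O(\log W)$ and $W'^2/m'=O(1)$. The new density $\rho_j/\lambda_j$ satisfies $\sigma(\rho_j/\lambda_j-1)\ge K/m'$. For $C_1$ large enough, Theorem 3.1 therefore schedules the rescaled group.

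Place day $k$ of this schedule at time $k/\lambda_j$, and list the visits of all groups in order of time. Consecutive visits to job $i$ are at least $a_i$ apart in time for covering, and at most $a_i$ apart for packing. An interval of length $a_i$ contains $a_i\sum_j\lambda_j$ visits, up to an error of at most $r$. Since $a_i\ge m$, every gap is valid. ∎

### A.2 Proof of Corollary 5.2.

Let $\beta=C_2\,x\log(1/x)$ for a large constant $C_2$, and take $x\le1/4$ small enough that $\beta\le1$. Consider the packing instance $a_i=(1+\beta)G/b_i$. Its minimum period is $m=(1+\beta)/x$, and its density is $1/(1+\beta)$.

Its periods are at most $m(1+2\sqrt x)$, so we may take $W=\lceil2m\sqrt x\rceil+8$. Then $\Gamma=O(\log(1/x))$, with a constant independent of $C_2$. The condition $1/(1+\beta)\le1-\Gamma/m$ is equivalent to $\beta\ge\Gamma x$, which holds for $C_2$ large enough.

By Theorem 3.1, plant $i$ can be cut with gaps at most $a_i$. Its height then never exceeds $b_ia_i=(1+\beta)G$. ∎
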